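\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A Cubic Bogomolov Inequality]{A Cubic Bogomolov Inequality for Unobstructed Sheaves on Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a slope semistable sheaf $E$ of any rank on $\PP^3$ or on a smooth quadric threefold with $\Ext^2(E,E)=0$ satisfies $9\eps^2\le(2\Delta+\frac{13}{3})^3$, where $\Delta$ and $\eps$ are its normalized discriminant and third Chern character. The inequality is sharp up to the value of the additive constant. For stable reflexive sheaves, a rank-independent upper bound of the same order holds on every Fano threefold of Picard rank one. On any threefold with Picard group $\Z$, we bound from below the dimension of every moduli component that contains a stable reflexive sheaf.
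\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Chern classes for which a moduli space of sheaves on a threefold can behave as deformation theory predicts. We call a sheaf $E$ \emph{unobstructed} if $\Ext^2(E,E)=0$. For a stable sheaf on a Fano threefold, this says that the moduli scheme is smooth of the expected dimension $1-\chi(E,E)$ at $[E]$. We show that unobstructedness forces a cubic inequality between the Chern classes, in every rank.

On a surface, the moduli space is generically smooth of the expected dimension once the discriminant is large \cite{Don,GL,OG}. On a threefold there is a further invariant $c_3$, whose maximal value has order $c_2^2$. On $\PP^3$ this maximum was found by Hartshorne \cite{Har} in rank two and by Schmidt \cite{Sch18,Sch23} up to rank four. Tikhomirov and Vassiliev \cite{TV} treated rank two on the quadric, and Vassiliev \cite{Vas} did so on the Fano threefold $X_5$ of index 2 and degree 5. For large $c_2$ the extremal rank two moduli spaces in these works are smooth and rational. Their dimension, however, is quadratic in $c_2$, while the expected dimension is linear. So one would like to know at which value of $c_3$ the expected behaviour stops.

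Sufficient conditions for unobstructedness were given by Eisenbud and Schreyer \cite[\S 6]{ES}, and smoothness criteria in rank two by Kleppe \cite{Kl} and Vermeire \cite{Ver}. Families of unobstructed rank two reflexive sheaves were constructed in \cite{JMT,AJT}. For space curves, a threshold $g\sim\sqrt{8/9}\,d^{3/2}$ appears in the work of Ellingsrud and Hirschowitz on normal bundles \cite{EH}. We know of no earlier necessary condition of this kind in arbitrary rank.

Let $X$ be a smooth complex projective threefold with $\Pic X=\Z H$, where $H$ is ample. For a sheaf $E$ of rank $r>0$, define rational numbers $\mu,\Delta,\eps$ by the numerical equality
$$\ch(E)=r\,e^{\mu H}(1-\Delta H^2+\eps H^3).$$
The numbers $\Delta$ and $\eps$ do not change when $E$ is twisted or replaced by $E^{\oplus n}$. On $\PP^3$ with $c_1=0$ they equal $c_2/r$ and $c_3/2r$. The Bogomolov inequality says that $\Delta\ge0$ for semistable sheaves. Here is our main result.

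\begin{theorem}\label{main}
Let $X$ be $\PP^3$ or a smooth quadric threefold, and let $E$ be a slope semistable torsion-free sheaf on $X$.\\
(1) If $\Ext^2(E,E)=0$, then
\begin{equation}\label{cubic}
9\eps^2\le\Bigl(2\Delta+\frac{13}{3}\Bigr)^3.
\end{equation}
Moreover, $H^0(E(t))\ne0$ implies $H^2(E(t'))=0$ for all $t'\ge t$, and $H^3(E(t))\ne0$ implies $H^1(E(t'))=0$ for all $t'\le t$.\\
(2) If $\Ext^2(E,E(k-3))=0$ for an integer $k\ge3$, then $9\eps^2\le(2\Delta+5k^2)^3$.
\end{theorem}

Thus, when (\ref{cubic}) fails, every component of the moduli space of stable sheaves either has excess dimension or is generically non-reduced. Part (2) applies to any semistable reflexive sheaf, with a suitable $k$.

The coefficient of $\Delta$ in (\ref{cubic}) cannot be lowered in any rank. The constants $\frac{13}3$ and $5$ cannot be replaced by numbers smaller than $\frac34$ and $\frac1{12}$ (Section \ref{special}); we do not determine their best values. The Hilbert polynomial of a sheaf on $\PP^3$ has three real roots exactly when $9\eps^2\le(2\Delta+\frac13)^3$. So unobstructed sheaves can have non-real roots, but only within a bounded shift of the discriminant.

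On the other Fano threefolds we obtain the same order of growth, again uniformly in the rank.

\begin{theorem}\label{fano}
Let $X$ be a Fano threefold of Picard rank one. There is a constant $C$, depending only on $X$, such that every unobstructed slope stable reflexive sheaf on $X$ satisfies $\eps\le C(\Delta+1)^{3/2}$. For vector bundles the same bound holds for $|\eps|$.
\end{theorem}

The next theorem needs no assumption on the canonical class or on the obstruction space.

\begin{theorem}\label{dim}
Let $\Pic X=\Z H$ and $r\ge2$. There is a constant $C=C(X,r)$ with the following property. Let $M$ be an irreducible component of a moduli space of semistable sheaves of rank $r$ on $X$ that contains a slope stable reflexive sheaf. Then
\begin{equation}\label{dimbound}
\dim M\ \ge\ H^3\Bigl(r\eps-\frac23(r\Delta)^{3/2}\Bigr)-C(\Delta+1).
\end{equation}
If the right-hand side is positive, then $M$ is uniruled.
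\end{theorem}

In rank two this gives the leading constant of (\ref{cubic}) on many more threefolds.

\begin{corollary}\label{ranktwo}
In Theorem \ref{dim}, let $X$ be Fano or have trivial canonical class. If $r=2$ and $M$ has the expected dimension, then
$$\eps\le\tfrac13(2\Delta)^{3/2}+C'(\Delta+1),\qquad C'=C'(X).$$
The coefficient $\frac13$ is optimal on $\PP^3$, on the quadric, and on the Fano threefolds of index 2 and degree at least 2, in particular on $X_5$.
\end{corollary}

On Calabi--Yau threefolds, Douglas, Reinbacher and Yau \cite{DRY} proposed a bound with this leading term as a \emph{sufficient} condition for the existence of stable reflexive sheaves. By Corollary \ref{ranktwo}, when the Picard group is $\Z$ it is asymptotically \emph{necessary} for rigid ones of rank two. In rank at least three we prove the sharp leading constant only on $\PP^3$ and the quadric.

The proof of Theorem \ref{main} runs as follows. If $\eps$ is large, then some twist of $E$ has both $H^0$ and $H^2$. Composing a section with a class dual to $H^2$ gives an element of $\Ext^2(E,E)^\vee$, but in higher rank this element may vanish. We therefore form the external product of the two classes, which is nonzero, and restrict it to the diagonal one hyperplane at a time. At each step either the class survives or a class of smaller degree appears. The method is the reduction to the diagonal that underlies the rigidity of Tor \cite{Aus}. Huneke and Wiegand \cite{HW} used that rigidity to show that a bundle on $\PP^n$ splits if $H^1_*$ of its endomorphism bundle vanishes. We need a version that records degrees and dimensions, and we combine it with Langer's restriction estimate \cite{Lan}.

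Section \ref{general} collects standard facts and a bound for Ext groups on a plane. Section \ref{bounds} contains the reduction to the diagonal and the proofs of Theorems \ref{main} and \ref{fano}. In Section \ref{moduli} we give the extremal examples and prove Theorem \ref{dim} and Corollary \ref{ranktwo}.

\medskip
\textbf{Notation.}
\begin{center}
\begin{tabular}{r l}
$\CC$ & base field\\
$i$ & the integer with $K_X=-iH$\\
$\mu_{\max},\mu_{\min}$ & extreme slopes of the Harder--Narasimhan filtration\\
$w(E)$ & $\mu_{\max}(E)-\mu_{\min}(E)$\\
$\hom,\ \ext^l,\ h^l$ & dimensions of $\Hom$, $\Ext^l$, $H^l$
\end{tabular}
\end{center}

\section{General Notions}\label{general}

From now on, (semi)stable means torsion-free and slope (semi)stable. The Todd class of $X$ has the form $e^{iH/2}(1-\kappa H^2)$, so the Riemann--Roch formula reads
\begin{equation}\label{RR}
\chi(E(t))=rH^3\Bigl(\frac{x^3}{6}-(\Delta+\kappa)x+\eps\Bigr),\qquad x=t+\mu+\frac i2.
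\end{equation}
Here $\kappa=\frac16$ for $\PP^3$ and $\kappa=\frac1{24}$ for the quadric. The invariants $\mu$ and $\Delta$ are defined on $\PP^2$ in the same way. If $E$ has a filtration whose factors have positive ranks $r_l$ and invariants $\mu_l,\Delta_l$, then
\begin{equation}\label{filtration}
\sum r_l\Delta_l=r\Delta+\frac12\sum r_l(\mu_l-\mu)^2.
\end{equation}

We use the following facts, valid in characteristic zero \cite[Chapters 3 and 7]{HL}. Semistability is preserved by finite pullback between smooth projective varieties and by taking $\mathcal Hom$. It is preserved by restriction to a general hypersurface whose degree is large in terms of the rank (Flenner). Finally, a semistable sheaf $F$ of rank $r$ on a smooth polarized variety $(Y,H)$ of dimension $n$ satisfies the Le Potier--Simpson bound
\begin{equation}\label{LPS}
h^0(F)\le\frac{rH^n}{n!}\max\{\mu(F)+C,0\}^n,\qquad C=C(Y,H,r).
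\end{equation}

\begin{lemma}\label{twist}
Let $H$ be globally generated, and let $A,B$ be semistable sheaves of the same slope on $X$. If $\Ext^1(A,B(-n))=0$ for some $n\ge2$, then $\Ext^1(A,B(j))=0$ for all $j\le-n$.
\end{lemma}

\begin{proof}
The Koszul complex of four sections of $H$ without common zeros gives an exact sequence $0\to B(-n-1)\to B(-n)^{\oplus4}\to B(-n+1)^{\oplus6}$. Since $\Hom(A,B(-n+1))=0$, the group $\Ext^1(A,B(-n-1))$ injects into $\Ext^1(A,B(-n))^{\oplus4}$. Now use induction.
\end{proof}

We need the following special case of \cite[Theorem 3.1]{Lan}. The discriminant used there equals $2r^2\Delta$.

\begin{theorem}[Langer]\label{langer}
Let $F$ be a semistable sheaf of rank $r$ on $\PP^2$ or $\PP^3$. Let $r_l,\mu_l$ be the ranks and slopes of the Harder--Narasimhan factors of its restriction to a general hyperplane. Then $\sum r_l(\mu_l-\mu(F))^2\le2r\Delta(F)$.
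\end{theorem}

\begin{lemma}\label{plane}
Let $A,B$ be torsion-free sheaves on $\PP^3$, and let $P$ be a general plane. For every $j\in\Z$,
$$\ext^1_P(A|_P,B|_P(j))\le\rk A\cdot\rk B\cdot\Bigl(4\Delta(A)+4\Delta(B)+\frac{w(A)^2+w(B)^2}{2}\Bigr).$$
\end{lemma}

\begin{proof}
First let $F,F'$ be semistable sheaves on $\PP^2$ with invariants $r,\mu,\Delta$ and $r',\mu',\Delta'$. Let $(a_l)$ and $(a'_m)$ be their splitting types on a general line $L$. Restricting repeatedly to $L$ gives
$$\hom(F,F'(j))\le\sum_{s\le j}\hom(F|_L,F'|_L(s))=\sum_{l,m}h^0(\OO_{\PP^2}(a'_m-a_l+j)).$$
By Serre duality, the same inequality holds with $\ext^2$ and $h^2$. Hence
\begin{align*}
\ext^1(F,F'(j))&\le\sum_{l,m}\chi(\OO_{\PP^2}(a'_m-a_l+j))-\chi(F,F'(j))\\
&=rr'(\Delta+\Delta')+\frac{r'}2\sum_l(a_l-\mu)^2+\frac r2\sum_m(a'_m-\mu')^2.
\end{align*}
By Theorem \ref{langer}, this is at most $2rr'(\Delta+\Delta')$.

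Next let $A$ and $B$ be semistable. By Theorem \ref{langer} and (\ref{filtration}), the Harder--Narasimhan factors of $A|_P$ satisfy $\sum r_l\Delta_l\le2\rk A\cdot\Delta(A)$, and likewise for $B$. Summing the previous bound over all pairs of factors proves the lemma in this case.

In general, sum over the pairs of Harder--Narasimhan factors of $A$ and $B$ on $\PP^3$. By (\ref{filtration}), those of $A$ satisfy $\sum r_l\Delta_l\le\rk A\cdot(\Delta(A)+w(A)^2/8)$, and likewise for $B$.
\end{proof}

\section{Bounds for the Third Chern Character}\label{bounds}

\subsection{Reduction to the diagonal.}
For coherent sheaves $A,B$ on $\PP^3$ and $d\in\Z$, put
$$N_d(A,B)=\bigoplus_{u+v=d}\Bigl(\Ext^1(A,\OO(u))\otimes H^0(B(v))\ \oplus\ \Hom(A,\OO(u))\otimes H^1(B(v))\Bigr).$$
The composition map $N_d(A,B)\to\Ext^1(A,B(d))$ can have a kernel. The next proposition shows that this kernel must be paid for in lower degrees.

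\begin{proposition}\label{diagonal}
If $B$ has homological dimension at most one, then
$$\dim N_d(A,B)\le\sum_{m\ge0}\binom{m+3}{3}\ext^1(A,B(d-m)).$$
\end{proposition}

\begin{proof}
Let $z_0,\dots,z_3,z'_0,\dots,z'_3$ be coordinates on $\CC^4\times\CC^4$, all of degree one for the diagonal action of $\CC^*$. Let $U=(\CC^4\setminus0)\times(\CC^4\setminus0)$, with projections $p,q:U\to\PP^3$. For $0\le s\le4$ put
$$W_s=\{z_l=z'_l\text{ for all }l<s\},\qquad U_s=U\cap W_s.$$
The complement of $U_s$ in the linear space $W_s$ has codimension four. So $H^0(U_s,\OO)$ is the polynomial ring $R_s=\CC[W_s]$, and $H^1(U_s,\OO)=H^2(U_s,\OO)=0$.

Choose a finite locally free resolution of $A$ and a two-term locally free resolution of $B$. They represent $p^*\mathbf R\mathcal Hom(A,\OO)\otimes^{\mathbf L}q^*B$ by a bounded complex $\mathcal K$ of equivariant vector bundles in degrees $\ge-1$. Consider the graded $R_s$-modules
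$$M^s=H^1(U_s,\mathcal K|_{U_s}).$$
The K\"unneth formula gives $M^0_d=N_d(A,B)$. Since $U_4=\CC^4\setminus0$, we also have $M^4_d=\Ext^1(A,B(d))$.

We claim that each $M^s$ is finitely generated. Let $V$ be an equivariant vector bundle on $U_s$. Its dual is the restriction of a finitely generated graded $R_s$-module. Dualizing a free resolution of this module, we get an exact sequence
$$0\to V\to F^0\to F^1\to\cdots$$
on $U_s$, with every $F^l$ free of finite rank. As $H^1$ and $H^2$ of each $F^l$ vanish, $H^l(U_s,V)$ is the $l$th cohomology of the complex $H^0(U_s,F^\bullet)$ for $l\le2$. It is therefore finitely generated. Now $M^s$ has a filtration whose factors are subquotients of $H^2(U_s,\mathcal K^{-1})$, $H^1(U_s,\mathcal K^0)$ and $H^0(U_s,\mathcal K^1)$, which proves the claim. In particular, $M^s_d=0$ for $d\ll0$.

The divisor $U_{s+1}\subset U_s$ has the equation $z_s-z'_s$. So there are exact sequences
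$$M^s_{d-1}\longrightarrow M^s_d\longrightarrow M^{s+1}_d.$$
Induction on $d$, starting from $d\ll0$, gives $\dim M^s_d\le\sum_{j\le d}\dim M^{s+1}_j$. Applying this for $s=0,1,2,3$ proves the proposition.
\end{proof}

\subsection{Projective space and the quadric.}
We state the main estimate for a pair of slightly unstable sheaves, so that it also covers the quadric.

\begin{proposition}\label{pair}
Let $k\ge3$, and let $A,B$ be torsion-free sheaves on $\PP^3$ such that:
\begin{enumerate}
\item $h^l(A(t))=h^l(B(t))$ for all $l$ and $t$;
\item $w(A)\le1$, $w(B)\le1$, and $B$ has homological dimension at most one;
\item $\Ext^1(A,B(j))=0$ for all $j<-k$.
\end{enumerate}
Let $r,\mu,\Delta,\eps$ be their common invariants, and put $y=\sqrt{2\Delta+1/3}$. Then $9\eps^2\le(y^2+\frac92k^2)^3$. If $k=3$, then $9\eps^2\le(y^2+4)^3$, and $B$ satisfies the two vanishing statements of Theorem \ref{main}~(1).
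\end{proposition}

\begin{proof}
By the Bogomolov inequality and (\ref{filtration}), $\Delta\ge-\frac18$, so $y>0$. For a general plane $P$ there are exact sequences
$$\Ext^1(A,B(j-1))\to\Ext^1(A,B(j))\to\Ext^1_P(A|_P,B|_P(j)).$$
By Lemma \ref{plane}, the last term has dimension at most $r^2(8\Delta+1)\le4r^2y^2$. Hence $\ext^1(A,B(j))\le4r^2y^2(j+k+1)$ for $j\ge-k$. Proposition \ref{diagonal} now shows that $N_d(A,B)=0$ for $d<-k$, and that
\begin{equation}\label{Nd}
\dim N_d(A,B)\le4r^2y^2\binom{d+k+5}{5}\qquad\text{for }d\ge-k.
\end{equation}

Fix a sign $\pm$, and define three functions on $\Z$ by the following table.
$$\begin{array}{c|ccc}
 & a(t)&b(t)&f(t)\\ \hline
+ & h^0(B(t))&h^2(B(t))&\chi(B(t))\\
- & h^3(B(-t-4))&h^1(B(-t-4))&-\chi(B(-t-4))
\end{array}$$
In both cases $f\le a+b$. For the minus sign, Serre duality and assumption (1) give $a(t)=\hom(A,\OO(t))$. So in both cases $a$ is nondecreasing and unbounded. For the plus sign, they give $b(t)=\ext^1(A,\OO(-t-4))$. Therefore, in both cases,
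\begin{equation}\label{product}
\sum_{t\in\Z}a(t)\,b(t-n)\le\dim N_{n-4}(A,B)\qquad\text{for all }n\in\Z.
\end{equation}

Put $x(t)=t+2\pm\mu$ and $e=\pm\eps-y^3/3$. By assumption (2), $a(t)\ne0$ implies $x(t)\ge1$. Formula (\ref{RR}) becomes
$$f(t)=re+\frac r6\,(x(t)-y)^2\,(x(t)+2y).$$
Consequently
\begin{equation}\label{lower}
a(t)+b(t)\ge re\qquad\text{whenever }x(t)\ge-2y.
\end{equation}
We have to bound $e$ from above.

\emph{The case $k=3$.} By (\ref{product}) with $n\le0$, we have $a(t)b(t')=0$ for $t'\ge t$. These are the two vanishing statements. Suppose $e>0$, and let $t$ be the least integer with $a(t)\ne0$. Then $b(t)=0$ and $a(t-1)=0$, so (\ref{lower}) gives $a(t)\ge re$ and $b(t-1)\ge re$. Taking $n=1$ in (\ref{product}) and using (\ref{Nd}), we get $r^2e^2\le4r^2y^2$. Thus $e\le2y$ in any case, and
$$\pm3\eps\le y^3+6y\le(y^2+4)^{3/2}.$$

\emph{Arbitrary $k$.} Again we may suppose $e>0$. Let $t_1$ be the least integer with $a(t_1)\ge re/2$, and put $n=\min\{k,\lfloor2y\rfloor+1\}$. For $t_1\le t<t_1+n$ we have $x(t-n)\ge1-n\ge-2y$ and $a(t-n)<re/2$. So $b(t-n)\ge re/2$ by (\ref{lower}), while $a(t)\ge re/2$. By (\ref{product}) and (\ref{Nd}),
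$$\frac{n\,r^2e^2}{4}\le4r^2y^2\binom{2k+1}{5}\le\frac{16}{15}\,r^2y^2k^5.$$
If $n=k$, this gives $3e\le\frac{27}{4}k^2y$. If $n<k$, then $2y\le n<k$, and it gives $e^2\le\frac{16}{15}k^6$, so $3e\le4k^3$. The number $(y^2+\frac92k^2)^{3/2}$ is at least $y^3+\frac{27}4k^2y$ and at least $y^3+4k^3$. In both cases it bounds $\pm3\eps=y^3+3e$.
\end{proof}

\textit{Proof of Theorem \ref{main}.} Let $\Ext^2(E,E(k-3))=0$, where $k=3$ in part (1). By Serre duality and Lemma \ref{twist}, $\Ext^2(E,E(j))=0$ for all $j\ge k-3$. Taking $j\gg0$, we get $\mathcal Ext^2(E,E)=0$. A torsion-free sheaf on $X$ has homological dimension at most two, so $\mathcal Ext^2(E,E)=\mathcal Ext^2(E,\OO_X)\otimes E$. Hence $E$ has homological dimension at most one.

If $X=\PP^3$, then Proposition \ref{pair} applies to $A=B=E$, with $y^2=2\Delta+\frac13$. Since $\frac13+\frac92k^2\le5k^2$, both parts follow.

Let $X$ be the quadric, so that $\Ext^1(E,E(-k))=0$. Projection from a point gives a double cover $\pi:X\to\PP^3$ with an involution $\iota$. The fibre product $X\times_{\PP^3}X$ is the union of the diagonal and the graph of $\iota$, which meet along a hyperplane section. This gives an exact triple
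\begin{equation}\label{cover}
0\to\iota^*E(-1)\to\pi^*\pi_*E\to E\to0.
\end{equation}
The group $\mathrm{Aut}\,X\cong\mathrm{SO}(5)$ is connected. By semicontinuity, the elements $g$ with $\Ext^1(E,g^*E(-k))=0$ form a dense open subset of it. Choose $g$ so that both $g$ and $g\iota$ lie in this subset. By Lemma \ref{twist},
$$\Ext^1(E,g^*E(j))=\Ext^1(\iota^*E,g^*E(j))=0\qquad\text{for }j\le-k.$$

Put $A=\pi_*E$ and $B=\pi_*g^*E$. By adjunction and (\ref{cover}), $\Ext^1(A,B(j))=0$ for $j<-k$. The triple (\ref{cover}) also shows that $w(A)\le1$, and likewise $w(B)\le1$. A finite pushforward preserves depth, so $B$ has homological dimension at most one. All twists of $A$ and $B$ have the same cohomology dimensions as those of $E$. Comparing Hilbert polynomials by (\ref{RR}), we get $\eps(B)=\eps(E)$ and $2\Delta(B)+\frac13=2\Delta(E)+\frac1{12}$. Proposition \ref{pair} again gives the result. \qed

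\subsection{Other Fano threefolds.}
On a general threefold we work with a single section of minimal degree.

\begin{lemma}\label{section}
Let $\Pic X=\Z H$, and let $E$ be a stable reflexive sheaf of rank $r\ge2$. Let $t$ be the least integer with $H^0(E(t))\ne0$, and put $\tau=t+\mu$. Then $\tau>0$, and there is an exact triple
\begin{equation}\label{minimal}
0\to\OO_X(-t)\to E\to Q\to0
\end{equation}
with $Q$ torsion-free. The Harder--Narasimhan factors $Q_l$ of $Q$ have ranks $r_l$ and slopes $\mu+d_l$ with $d_l>0$ and $\sum r_ld_l=\tau$.
\end{lemma}

\begin{proof}
The saturation of $\OO_X(-t)$ in $E$ is reflexive of rank one, hence a line bundle. It equals $\OO_X(-t)$ by the minimality of $t$. Stability of $E$ gives $\tau>0$ and $d_l>0$. The last equality follows by comparing first Chern classes.
\end{proof}

\textit{Proof of Theorem \ref{fano}.} We may assume $r\ge2$. In this proof $C$ denotes various constants depending only on $X$. Recall that $-K_X=iH$ is globally generated \cite[Section 2.4]{IP}.

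We first show that $\Ext^1(E,E(-j))=0$ for every positive multiple $j$ of $i$. For $j=i$ this is the hypothesis, by Serre duality. Let $S\in|-K_X|$ be general. Since $E$ is simple, it follows that $\Hom(E,E|_S)$ is spanned by the restriction map. Suppose $\psi:E\to E|_S(-j)$ is nonzero. Its product with a general section of $\OO_X(j)$ is then a nonzero map $E\to E|_S$ that is not surjective, which is impossible. So $\Hom(E,E|_S(-j))=0$, and $\Ext^1(E,E(-j-i))$ injects into $\Ext^1(E,E(-j))$. The claim follows by induction.

Take the triple (\ref{minimal}), and put $n=\lfloor\tau/i\rfloor$ and $j=i(n+1)$. Since $\mu_{\max}(Q)\le\mu+\tau<\mu+j$, we have $\Hom(E,Q(-j))=0$. Hence $\Ext^1(E,\OO_X(-t-j))$ injects into $\Ext^1(E,E(-j))=0$. By Serre duality,
\begin{equation}\label{h2}
H^2(E(t+in))=0.
\end{equation}

Four general sections of $-K_X$ define a finite map $\pi:X\to\PP^3$. Put $G=\pi_*(E(t))$. A nonzero semistable subsheaf $G'\subset G$ gives a nonzero map $\pi^*G'\to E(t)$, so $i\mu(G')\le\tau$. A nonzero semistable quotient $G''$ of $G$ gives, by duality for $\pi$, a nonzero map $E(t)\to\pi^*G''\otimes\OO_X(3i)$, so $\tau\le i\mu(G'')+3i$. Thus $w(G)\le3$. Also $\rk G=ri^3H^3$, and $\Delta(G)+\frac16=(\Delta+\kappa)/i^2$ by (\ref{RR}). Lemma \ref{plane} with $A=\OO$ gives
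$$h^1(G|_P(s))\le Cr(\Delta+1)\qquad\text{for all }s.$$

We have $h^2(G(s-1))\le h^2(G(s))+h^1(G|_P(s))$, and $h^2(G(n))=0$ by (\ref{h2}). Since $H^0(E(t-i))=0$, we obtain
$$\chi(E(t-i))\le h^2(G(-1))\le Cr(\tau+1)(\Delta+1).$$
Formula (\ref{RR}) with $x=\tau-i/2$ turns this into
$$\eps\le C(\tau+1)(\Delta+1)-\frac{\tau^3}{12}.$$
For all $\tau\ge0$, the right-hand side is at most a constant multiple of $(\Delta+1)^{3/2}$. If $E$ is locally free, apply this also to $E^\vee$, whose invariants are $\Delta$ and $-\eps$. \qed

\section{Moduli Spaces of Semistable Sheaves}\label{moduli}

\subsection{Special cases.}\label{special}
The sharpness statements come from determinantal sheaves. In rank two these belong to the families studied in \cite{JMT,AJT}. For positive integers $a,k,r$, define $F$ on $\PP^3$ by an exact triple with a general first map:
\begin{equation}\label{steiner}
0\to\OO(-k)^{\oplus a}\to\OO^{\oplus(a+r)}\to F\to0.
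\end{equation}

\begin{proposition}\label{examples}
The sheaf $F$ satisfies $9\eps^2=\Delta^2(8\Delta+k^2)$, and $\Ext^1(F,F(j))=0$ for $j<-k$. It is reflexive if $r\ge2$. It is stable if $r\le2$, and also if $k=1$ and $a>r$.
\end{proposition}

\begin{proof}
From (\ref{steiner}) we compute
$$\mu=ka/r,\qquad2\Delta=\mu(\mu+k),\qquad6\eps=\mu(\mu+k)(2\mu+k),$$
which gives the equality. For $j<-k$ both $H^0(F(j+k))$ and $H^1(F(j))$ vanish, so $\Ext^1(F,F(j))=0$. The first map in (\ref{steiner}) drops rank in codimension at least $r+1$. So $F$ is torsion-free, and it is reflexive for $r\ge2$.

Stability is automatic for $r=1$. For $r=2$ it follows from $H^0(F(-1))=0$ and $\mu>0$. Let $k=1$ and $a>r\ge2$, so that $\Delta>1$. The restrictions $F|_P$ to a plane are vector bundles with $\Hom(F|_P,F|_P(-2))=0$, that is, they are prioritary. They form a complete family, because $H^1(F|_P)=0$ and every map $\OO_P(-1)\to F|_P$ lifts to $\OO_P^{\oplus(a+r)}$. The stack of prioritary sheaves with a given Chern character is irreducible \cite{HiL}, and for $\Delta>1$ it contains stable bundles \cite{DLP}. So the general $F|_P$ is stable, and hence so is $F$.
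\end{proof}

Now let $a\to\infty$. The case $k=1$ shows that the coefficient of $\Delta$ in (\ref{cubic}) is optimal on $\PP^3$ in every rank. Next take $r\le2$, and note that
$$\Delta^2(8\Delta+k^2)=\Bigl(2\Delta+\frac{k^2}{12}\Bigr)^3-O(\Delta)$$
for fixed $k$. So the constants $\frac{13}3$ and $5$ in Theorem \ref{main} cannot be lowered below $\frac34$ and $\frac1{12}$.

Let $X$ be the quadric, or a Fano threefold of index 2, Picard rank one and degree at least 2. Four general sections of $H$ define a finite map $\pi:X\to\PP^3$. By Kodaira vanishing and Horrocks' criterion, $\pi_*\OO_X$ is a sum of line bundles $\OO(-n)$ with $n\ge0$. Take $k=1$ and $a>r$. Since $i\ge2$,
$$\Ext^2(\pi^*F,\pi^*F)^\vee=\Ext^1(F,F(-i)\otimes\pi_*\OO_X)=0.$$
The sheaf $\pi^*F$ is semistable and has the same $\Delta$ and $\eps$ as $F$. This proves the optimality of the coefficient of $\Delta$ on the quadric. For $r=2$ and odd $a$, the sheaf $\pi^*F$ is stable and reflexive, so it lies on a component of the expected dimension. This proves the last assertion of Corollary \ref{ranktwo}.

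\subsection{General case.}
We bound the dimension by varying the extension class of (\ref{minimal}).

\textit{Proof of Theorem \ref{dim}.} In this proof $C$ denotes various constants depending only on $X$ and $r$. Stability and reflexivity are open conditions. So a general point $[E]\in M$ is a stable reflexive sheaf that lies on no other component. Take $t,\tau,Q$ from Lemma \ref{section}.

Fix $m>\max\{0,-i\}$ large enough for Flenner's theorem, and let $S\in|mH|$ be general. By the minimality of $t$, the sections of $E(t)$ and of $E(t-i)$ restrict injectively to $S$. So (\ref{LPS}) gives
\begin{equation}\label{h0}
h^0(E(t))+h^0(E(t-i))\le C(\tau+1)^2.
\end{equation}
We have $H^1(\OO_X)=0$, because $\Pic X$ is discrete. Therefore $\Ext^1(Q,\OO_X(-t))$ surjects onto $\Ext^1(E,\OO_X(-t))=H^2(E(t-i))^\vee$. Using $h^2\ge\chi-h^0$ together with (\ref{RR}) and (\ref{h0}), we find
\begin{equation}\label{extQ}
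\ext^1(Q,\OO_X(-t))\ge rH^3\Bigl(\frac{\tau^3}{6}-\Delta\tau+\eps\Bigr)-C\bigl((\tau+1)^2+\Delta\bigr).
\end{equation}

Number the factors of $Q$ so that $d_1>d_2>\cdots$, and apply (\ref{LPS}) to the semistable sheaves $\mathcal Hom(Q_{l'},Q_l)$ with $l\le l'$. We have $\sum_{l'>l}r_{l'}\le r-2$ and $\sum r_ld_l^3\le\tau^3$. Hence
$$\hom(Q,Q)\le\frac{H^3}{6}\sum_{l\le l'}r_lr_{l'}(d_l-d_{l'}+C)^3\le(r-2)H^3\frac{\tau^3}{6}+C(\tau+1)^2.$$
By (\ref{minimal}), $\hom(E,Q)\le\hom(Q,Q)+h^0(Q(t))$ and $h^0(Q(t))\le h^0(E(t))$. So
\begin{equation}\label{homQ}
h^0(E(t))+\hom(E,Q)\le(r-2)H^3\frac{\tau^3}{6}+C(\tau+1)^2.
\end{equation}

The classes in $\Ext^1(Q,\OO_X(-t))$ with stable middle term form a nonempty open set $T$. The universal extension maps $T$ to the moduli space. The image is irreducible and contains $[E]$, so it lies in $M$. Every class in the fibre over $[E]$ is determined by a pair of maps $\OO_X(-t)\to E$ and $E\to Q$. So the dimension of this fibre is at most the left-hand side of (\ref{homQ}). By (\ref{extQ}) and (\ref{homQ}), the image of $T$ has dimension at least
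$$H^3\Bigl(r\eps-r\Delta\tau+\frac{\tau^3}{3}\Bigr)-C\bigl((\tau+1)^2+\Delta\bigr).$$

Put $z=\sqrt{r\Delta}$. Then
$$\frac{\tau^3}{3}-z^2\tau=-\frac23z^3+\frac13(\tau-z)^2(\tau+2z),\qquad(\tau+1)^2\le2(\tau-z)^2+2(z+1)^2.$$
The function $(\tau-z)^2\bigl(\frac13H^3(\tau+2z)-2C\bigr)$ is bounded below for $\tau,z\ge0$. So the dimension of the image of $T$ is at least the right-hand side of (\ref{dimbound}). This image is unirational and passes through a general point of $M$. If it has positive dimension, then $M$ is uniruled. \qed

\medskip
\textit{Proof of Corollary \ref{ranktwo}.} The expected dimension is $1-\chi(E,E)$ on a Fano threefold, and zero if $K_X$ is trivial. By Riemann--Roch, it is at most a constant multiple of $\Delta+1$. So the inequality follows from (\ref{dimbound}) with $r=2$. Optimality was shown in Section \ref{special}. \qed

\end{document}
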